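\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}
\numberwithin{table}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qb}{\overline{\Q}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ram}{Ram}
\DeclareMathOperator{\Kl}{Kl}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{question}[lemma]{Question}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Cyclic isogenies in cyclotomic towers]{Cyclic isogenies of elliptic curves over cyclotomic towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the analogue of the Mazur--Kenku theorem over the infinite extension $K(\mu_{\ell^\infty})$ of an abelian number field $K$. We prove unconditionally that, for $N$ a large prime, every non-CM point of $Y_0(N)$ over this tower is isogenous to a point over a layer whose degree is controlled by the cyclotomic subfields of the Hecke fields of level $N$, with no other dependence on $N$.

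If these subfields are bounded, which is a weak conjecture of Maeda type, it follows that all the curves $Y_0(n)$ of positive genus stop acquiring points at one common finite layer. This determines the cyclic isogeny degrees of all elliptic curves over the tower whose $j$-invariant lies outside that layer.
\end{abstract}

\maketitle

\section{Introduction}

The cyclic $n$-isogenies of elliptic curves over a field $F$ are governed by the $F$-rational points of the affine modular curve $Y_0(n)$. Over $\Q$ these points are known for all $n$, by work of Mazur \cite{Maz} that was completed by Kenku \cite{Ke}.

\begin{table}[htp]
\begin{center}
\begin{tabular}{cl}
\hline
Genus of $X_0(n)$ & $n$\\
\hline
$0$ & $1,\dots,10,\ 12,\ 13,\ 16,\ 18,\ 25$\\
$1$ & $11,\ 14,\ 15,\ 17,\ 19,\ 21,\ 27$\\
$\geq 2$ & $37,\ 43,\ 67,\ 163$\\
\hline
\end{tabular}
\vspace{0.3cm}
\caption{\label{tab:q}Degrees of cyclic isogenies over $\Q$.}
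\end{center}
\end{table}

\begin{theorem}[Mazur, Kenku]
The set $Y_0(n)(\Q)$ is nonempty exactly for the $n$ in Table~\ref{tab:q}.
\end{theorem}

Under the Generalised Riemann Hypothesis (GRH), Larson and Vaintrob \cite{LV} bounded the prime degrees over any number field containing no Hilbert class field of an imaginary quadratic field. Also under GRH, Banwait, Najman and Padurariu \cite{BNP} obtained the complete table for $19$ quadratic fields. Turcas \cite{Tu} has deduced from the Bombieri--Lang conjecture a bound for non-CM curves that depends only on the degree $d$ of the field. He also reports \cite[\S1.4]{Tu} an announcement by Alp\"oge of a proof of that conjecture, together with a bound $O(d^4)$ for the prime degrees.

All of these bounds grow with the field, so they do not apply to extensions of infinite degree. The most familiar such extensions are the cyclotomic towers. Fix a prime $\ell$ and a positive integer $M$ prime to $\ell$, and put
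\[ K_k=\Q(\mu_{M\ell^k}),\qquad K_\infty=\bigcup_k K_k .\]
For a suitable $M$, the field $K_\infty$ contains the cyclotomic $\Z_\ell$-extension of any given abelian field, and in particular of any quadratic field. By theorems of Kato, Rohrlich and Ribet, $J_0(n)(K_\infty)$ is finitely generated \cite[Theorem 14.4]{Ka}. Hence each $X_0(n)$ of positive genus stops acquiring points at some layer. That layer depends on $n$, because nonvanishing theorems such as \cite{Ro} treat one newform at a time. The purpose of this paper is to control it uniformly.

\begin{definition}
Let $\Q_\infty$ be the cyclotomic $\Z_\ell$-extension of $\Q$. For a prime $N\geq 17$, put
\[ s_\ell(N)=\max_f\,[\Q(f)\cap\Q_\infty:\Q],\]
where $f$ runs over the newforms in $S_2(\Gamma_0(N))$ and $\Q(f)$ is the coefficient field of $f$.
\end{definition}

We call two points isogenous if their underlying elliptic curves are isogenous over $\Qb$. Our main result is unconditional.

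\begin{theorem}\label{thm:main}
There is an effective constant $C=C(\ell,M)$ with the following property. For every prime $N>C$, every non-CM point of $Y_0(N)(K_\infty)$ is isogenous to a point of $Y_0(N)(K_k)$ for some $k$ with
\[ \ell^k\leq C\,s_\ell(N)^{40}. \]
\end{theorem}

Thus an essentially new isogeny high in the tower forces a Hecke field of prime level to contain a high layer of $\Q_\infty$. This raises a question in which no elliptic curves appear.

\begin{question}\label{q:hecke}
For fixed $\ell$, is $s_\ell(N)$ bounded as $N$ runs over the primes?
\end{question}

We expect that it is, but we have not been able to prove this. The next two statements are therefore conditional.

\begin{theorem}\label{thm:stable}
Assume that $s_\ell(N)$ is bounded. Then there is an integer $k_1$ such that
\[ Y_0(n)(K_\infty)=Y_0(n)(K_{k_1}) \]
for every $n$ for which $X_0(n)$ has positive genus. In particular, the cyclic isogeny degrees of elliptic curves $E/K_\infty$ with $j(E)\notin K_{k_1}$ are exactly those in the first row of Table~\ref{tab:q}.
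\end{theorem}

\begin{corollary}\label{cor:bounded}
Assume that $s_\ell(N)$ is bounded.
\begin{enumerate}
\item Under GRH, only finitely many cyclic isogeny degrees occur over the cyclotomic $\Z_\ell$-extension of $\Q$, or of any totally real abelian field.
\item Under the Bombieri--Lang conjecture, only finitely many occur for non-CM elliptic curves over $K_\infty$.
\end{enumerate}
\end{corollary}

\begin{remark}
\begin{enumerate}
\item The curves are defined over the tower. We do not assume that they come from a fixed number field.
\item The integer $s_\ell(N)$ is computable. It equals $1$ if $\ell$ does not divide the discriminant of the Hecke algebra, or if $\ell$ divides the dimension of no simple factor of $J_0(N)$.
\item Conjectures of Maeda type in the level aspect predict one large Galois orbit in a typical Atkin--Lehner eigenspace; see \cite{LS,Mar}. Question~\ref{q:hecke} does not ask for a large orbit, nor for a bound on the number of orbits. It has a positive answer if, for example, Hecke fields of prime level and sufficiently large degree have no nontrivial abelian subfield.
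\item In Corollary~\ref{cor:bounded}, GRH and Bombieri--Lang are used only to treat one number field. None of our proofs uses the announcement mentioned above.
\end{enumerate}
\end{remark}

\subsection*{Outline of the paper}
Section~\ref{sec:overview} describes the method and fixes notation. Section~\ref{sec:heights} compares the N\'eron--Tate pairing with the height of the $j$-invariant. Section~\ref{sec:fricke} bounds intersections with Hecke translates, and Section~\ref{sec:average} supplies the input from $L$-functions. These are combined in Section~\ref{sec:layer}. The theorems are deduced in Section~\ref{sec:graphs} from a study of isogeny graphs, and Section~\ref{sec:further} discusses what remains open.

\section{Overview of the method}\label{sec:overview}

Let $P\in Y_0(N)(K_k)$ with $k$ large, and let $\sigma$ generate $\Gal(K_k/K_{k-2})$. We estimate the N\'eron--Tate height of $z=[P-\sigma P]$ in two ways.

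As in Mumford's gap principle \cite{Mu}, the pairing of the classes of $P$ and $\sigma P$ cannot be large and positive, so $z$ has large height. On the other hand, Kato's theorem and Rohrlich's method of averaging over Galois conjugates \cite{Ro} show that $z$ is close to a combination of its own Hecke translates with small coefficients.

This combination has length about $N$, so estimating it by the Weil bound loses a power of $N$. We estimate it instead by intersection numbers. The key point is that the Fricke functional equation is a relation between Hecke correspondences whose coefficients are all \emph{positive}. The resulting bound loses nothing in $N$, and shows that $z$ has small height.

The general shape of the argument is that of the Manin--Demjanenko method \cite{Man}. Parent \cite{Pa} has used rank zero quotients to bound the heights of quadratic points on $X_0(N)$. We also use a congruence in the style of Amoroso and Dvornicich \cite{AD}, and Elkies's description of isogeny classes by trees \cite{El}.

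\medskip

Until Section~\ref{sec:graphs}, $N$ is a sufficiently large prime, $X=X_0(N)$ and $J=J_0(N)$. We use the following notation:
\begin{align*}
w&=\text{the Atkin--Lehner involution of }X;\\
T_a&=\text{the correspondence }(E,D)\mapsto\textstyle\sum_{|B|=a,\ B\cap D=0}\,(E/B,(D+B)/B);\\
x_P&=\text{the class of }P-\infty\text{ in }J(\Qb)\otimes\C;\\
\langle\ ,\ \rangle&=\text{the N\'eron--Tate pairing, extended to a Hermitian form};\\
h(P)&=\text{the absolute logarithmic height of }j(P),\text{ taken to be }0\text{ at the cusps};\\
H(P)&=h(P)+\|x_P\|^2+\log N .
\end{align*}
The divisor $0-\infty$ is torsion. Hence $P\mapsto x_P$ commutes with $w$ and the $T_a$, and its sum over any fibre of $j$ is zero. The operators $w$ and $T_a$ commute and are self-adjoint. On the eigenspace of a newform $f=\sum c_f(a)e^{2\pi i az}$ they act by a sign $w_f$ and by $c_f(a)$ respectively.

Implied constants are absolute in Sections~\ref{sec:heights} and~\ref{sec:fricke}. Afterwards they may depend on $\ell$ and $M$.

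\section{Heights on $X_0(N)$}\label{sec:heights}

For a place $v$ of $\Q$ we work on the Riemann surface of $X$, or on its Berkovich analytification over $\C_v$; see \cite{Th,Zh} for the potential theory. Let $\nu_v$ be the Haar probability measure on $|j|=1$ if $v=\infty$, and the unit mass at the Gauss point otherwise. Its Green function on the $j$-line is
\[ g_v(s,t)=\log^+|s|_v+\log^+|t|_v-\log|s-t|_v,\qquad g_v(s,\infty)=\log^+|s|_v. \]
Let $G_v$ be the symmetric Green function of $\mu_v=j^*\nu_v/(N+1)$, normalised by $\int G_v(P,\cdot)\,d\mu_v=0$ and extended bilinearly to divisors. Pushing forward by $j$ gives
\begin{equation}\label{eq:push}
G_v(P,j^*t)=g_v(j(P),t).
\end{equation}
For $v\neq N,\infty$, the function $G_v$ is the intersection multiplicity on the smooth model of $X$ \cite{DR}, so it is nonnegative. For distinct points $P,Q$ over a number field $F$, put
\[ I(P,Q)=\frac1{[F:\Q]}\sum_v\ \sum_{\iota:F\to\C_v}G_v(\iota P,\iota Q). \]
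By the Faltings--Hriljac theorem, $-I$ computes the N\'eron--Tate pairing of disjoint divisors of degree zero. Apply this to $P-j^*s/(N+1)$ and $Q-j^*t/(N+1)$ for general $s,t\in\Q$. By \eqref{eq:push} and the product formula,
\begin{equation}\label{eq:pairing}
\langle x_P,x_Q\rangle=\frac{h(P)+h(Q)}{N+1}-I(P,Q)\qquad(P\neq Q).
\end{equation}

\begin{lemma}\label{lem:green}
There is an absolute constant $c_0$ such that $G_v\geq-c_0(\log N)/N$ for $v=N$ and $v=\infty$.
\end{lemma}

\begin{proof}
The function $G_v(P,\cdot)$ is superharmonic off the support of $\mu_v$. By the minimum principle and symmetry, we may assume that both arguments lie in that support.

Let $v=\infty$. Write $p_t$ for the heat kernel of $\Gamma_0(N)\backslash\mathbb H$ and $V=\pi(N+1)/3$ for its volume. The hyperbolic Green function is
\[ G^{\rm hyp}=2\pi\int_0^\infty(p_t-1/V)\,dt. \]
On the diagonal, $p_1$ is at most the corresponding kernel of level one, which is bounded on $|j|=1$. Selberg's bound $\lambda_1\geq3/16$ and the Cauchy--Schwarz inequality therefore give $|p_t-1/V|\ll e^{-3t/16}$ for $t\geq1$ on the support of $\mu_\infty$. We use this for $t\geq6\log N$, and use $p_t\geq0$ for smaller $t$. This gives $G^{\rm hyp}\geq-O((\log N)/N)$ on the support. Finally,
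\[ G_\infty(P,Q)=G^{\rm hyp}(P,Q)-\phi(P)-\phi(Q)+\int\phi\,d\mu_\infty, \]
where $\phi(P)=\int G^{\rm hyp}(P,\cdot)\,d\mu_\infty$. The function $(N+1)\phi$ is the pullback of the analogous function of level one, so $\phi=O(1/N)$ on the support.

Let $v=N$. By \cite{DR}, the support consists of two points $\zeta_\infty,\zeta_0$, of masses $1/(N+1)$ and $N/(N+1)$. They are the boundaries of the residue discs of the two cusps. Thus
\[ G_N(\cdot,\zeta_\infty)+N\,G_N(\cdot,\zeta_0)=0. \]
The function $u=N^{12}\Delta(Nz)/\Delta(z)$ has divisor $(N-1)(\infty-0)$. Hence on $|j|\leq1$ we have
\[ \log|u|=\text{const}-(N-1)\bigl(G_N(\cdot,\zeta_\infty)-G_N(\cdot,\zeta_0)\bigr). \]
Both $u$ and $N^{12}/u$ are integral over $\Z[j]$, so $\log|u|$ varies by at most $12\log N$ on this set. It follows that $G_N(\cdot,\zeta_\infty)$ and $G_N(\cdot,\zeta_0)$ each vary by $O((\log N)/N)$ there. Both have mean zero, which proves the lemma.
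\end{proof}

Let $\mathcal E$ be the sum of the elliptic points of $X$, with coefficient $1/2$ for those of order $2$ and $2/3$ for those of order $3$. There are at most four such points.

\begin{proposition}\label{prop:lower}
If $j(P)\notin\{0,1728,\infty\}$, then
\[ \|x_P\|^2\geq\tfrac16h(P)-I(P,\mathcal E)-O(\log N). \]
\end{proposition}

\begin{proof}
Let $\mathcal C$ be the sum of the two cusps. The ramification divisor of $j$ is
\[ \Ram=\tfrac23j^*0+\tfrac12j^*1728+j^*\infty-\mathcal C-\mathcal E. \]
Let $W=j^*j(P)-P$ be the rest of the fibre through $P$. We claim that
\begin{equation}\label{eq:local}
G_v(P,W)\geq G_v(P,\Ram)-\begin{cases}0&\text{if }v\neq N,\infty,\\ O(\log N)&\text{if }v=N,\infty.\end{cases}
\end{equation}
Assume the claim. By \eqref{eq:pairing} we have
\[ \|x_P\|^2=I(P,W)-\frac{2N}{N+1}h(P),\qquad I(P,\mathcal C)=\frac{2}{N+1}h(P). \]
By \eqref{eq:push} we have $I(P,j^*t)\geq h(P)$. Since $\frac23+\frac12+1-2=\frac16$, the proposition follows.

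To prove \eqref{eq:local}, first let $v\neq N,\infty$. Let $t$ be a parameter on the residue disc of $P$. One of $j$ and $1/j$ is an integral power series $u(t)$ with nonconstant reduction. By Weierstrass preparation,
\[ G_v(P,W)=-\log|u'(t(P))|\geq G_v(P,\Ram). \]

Now let $v=\infty$ or $v=N$, and put $\rho=10^{-4}$ or $\rho=N^{-9}$ respectively. Let $u$ denote any of $j$, $j-1728$ and $1/j$. Suppose that $|u(Q)|\geq\rho/2$ for all three choices. Then \eqref{eq:push} and Lemma~\ref{lem:green} give
\begin{equation}\label{eq:far}
G_v(Q,\Ram)\leq\sum_{t\in\{0,1728,\infty\}}g_v(j(Q),t)+O(\log N)=O(\log N).
\end{equation}
As $G_v(P,W)\geq-c_0\log N$, this proves the claim unless $|u(P)|<\rho/2$ for some $u$.

In that case, let $\Omega$ be the component of $\{|u|\leq\rho\}$ containing $P$. It avoids the support of $\mu_v$. It is a disc with a coordinate $t$ such that
\[ |u|=|t|^e,\qquad |du/dt|=|e\,t^{e-1}|,\qquad e\in\{1,2,3,N\}. \]
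This is clear for $v=\infty$. For $v=N$ and $u=1/j$ it follows from Tate's uniformisation. For the other two choices of $u$, consider the families $y^2=x^3+bx+1$ and $y^2=x^3+x+b$ over the disc $|b|<|N|^2$. Lift an $N$-torsion point of the fibre $b=0$ to an integral section. Its multiple by $N$ lies in the formal group with parameter of absolute value at most $|b|$, and so can be divided by $N$ there. Subtracting the quotient gives a torsion section. Thus the cover $j$ splits over the $b$-disc, which gives the stated description of $\Omega$.

The two functions
\[ Q\mapsto G_v(P,Q)+\log|t(Q)-t(P)|,\qquad Q\mapsto G_v(Q,\Ram)+\log\Bigl|\frac{du}{dt}(Q)\Bigr| \]
are harmonic on $\Omega$. Where $|u(Q)|=\rho$ they are at most $O(\log N)$. For the first this follows from $G_v(P,Q)\leq g_v(j(P),j(Q))+c_0\log N$, and for the second from \eqref{eq:far}. By the maximum principle the same bounds hold at $Q=P$. Since $g_v(j(P),j(Q))\geq-\log|u(P)-u(Q)|$ on $\Omega$, we obtain
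\begin{align*}
G_v(P,W)&=\lim_{Q\to P}\bigl(g_v(j(P),j(Q))-G_v(P,Q)\bigr)\\
&\geq-\log\Bigl|\frac{du}{dt}(P)\Bigr|-O(\log N)\ \geq\ G_v(P,\Ram)-O(\log N).\qedhere
\end{align*}
\end{proof}

\section{A positive relation between Hecke correspondences}\label{sec:fricke}

We write the pairing as a difference
\[ \langle x_P,x_Q\rangle=b(P,Q)-i(P,Q) \]
of two nonnegative terms. For $P=Q$ we take $b(P,P)=\|x_P\|^2$ and $i(P,P)=0$. For $P\neq Q$ we take
\[ b(P,Q)=\frac{h(P)+h(Q)}{N+1}+\frac{2c_0\log N}N,\qquad i(P,Q)=I(P,Q)+\frac{2c_0\log N}N. \]
By Lemma~\ref{lem:green}, $i(P,Q)$ is then at least the contribution to $I(P,Q)$ of any one place $v\neq N,\infty$. We extend $b$ and $i$ linearly in the second variable.

For $A>0$, define
\[ \Theta(A)=\frac1A\sum_{a\geq1}e^{-a/A}\,T_a,\qquad A^*=\frac N{4\pi^2A}. \]
Every newform $f$ of level $N$ satisfies
\[ y\,f\bigl(iy/\sqrt N\bigr)+w_f\,y^{-1}f\bigl(i/(y\sqrt N)\bigr)=0. \]
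Taking $y=\sqrt N/(2\pi A)$, we find that on $J(\Qb)\otimes\C$
\begin{equation}\label{eq:fricke}
\Theta(A)+w\,\Theta(A^*)=0.
\end{equation}

\begin{proposition}\label{prop:hecke}
Let $P,Q\in Y_0(N)(\Qb)$ with $P$ non-CM. Put $H=H(P)$ and suppose that $h(Q)\leq H$.
\begin{enumerate}
\item If $P$ and $Q$ are not isogenous, then $i(P,Q)\ll N^{-1/4}H$.
\item Whether or not they are isogenous, for $Y\geq N$ we have
\[ \sum_{a\geq1}\frac{e^{-a/Y}}a\,\bigl|\langle x_P,wT_ax_Q\rangle\bigr|\ll\frac YN\,(H+\log Y). \]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $w'\in\{1,w\}$. Let $\delta=1$ if $P$ and $Q$ are isogenous, and $\delta=0$ otherwise.

The divisor $w'T_aQ$ has degree at most $\sum_{d\mid a}d$. An isogeny of degree at most $aN$ changes the Faltings height $h_F$ by at most $\frac12\log(aN)$, and $12h_F=h+O(\log(2+h))$. So the points of this divisor have height $O(H+\log a)$.

The point $P$ can occur in $w'T_aQ$ only if $\delta=1$. The isogenies between two isogenous non-CM curves are the multiples of a single one. Hence $P$ occurs at most once, and only when $a=a_0m^2$ for some fixed $a_0$. Summing over $a$ gives
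\[ b(P,w'\Theta(A)Q)\ll\beta(A):=\frac AN\bigl(H+\log(2+A)\bigr)+\delta H\min(A,A^{-1/2}). \]
By \eqref{eq:fricke}, the functions $i(P,\cdot)$ and $b(P,\cdot)$ take the same value on the effective combination $w'\Theta(A)Q+w'w\,\Theta(A^*)Q$. Since $i\geq0$, we conclude that
\begin{equation}\label{eq:ibound}
i(P,w'\Theta(A)Q)\ll\beta(A)+\beta(A^*).
\end{equation}

For (1), take $w'=1$ and $A=A^*=\sqrt N/2\pi$. The right side of \eqref{eq:ibound} is $O(N^{-1/2}H)$. For $m\leq\sqrt A$, the point $Q$ occurs in $T_{m^2}Q$ as the quotient by the full $m$-torsion. Its coefficient in $\Theta(A)Q$ is therefore $\gg A^{-1/2}\gg N^{-1/4}$, and (1) follows.

For (2), put
\[ S(A)=\frac1A\sum_a e^{-a/A}\,|\langle x_P,wT_ax_Q\rangle|. \]
The sum to be estimated is $\int_0^YS(A)\,dA/A$. Since $|b-i|\leq b+i$, we have $S(A)\ll\beta(A)+\beta(A^*)$. The terms involving $\delta$ have integral $O(H)$ over $(0,\infty)$. On $[1,Y]$, the other terms contribute
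\[ \ll(H+\log Y)\int_1^Y\Bigl(\frac AN+\frac1A\Bigr)\frac{dA}A\ll\frac YN(H+\log Y). \]
For $A<1$ we have $S(A)\leq A^{-1}e^{1-1/A}S(1)$, and $S(1)\ll H$. This range contributes $O(H)$.
\end{proof}

\section{Averaging over Galois conjugates}\label{sec:average}

Assume that $N\nmid2\ell M$ and $k\geq4$. Put $s=s_\ell(N)$ and
\[ G=\Gal(K_k/\Q)=(\Z/M\ell^k\Z)^\times, \]
and let $\sigma$ generate the cyclic group $\Gal(K_k/K_{k-2})$. The space $J(K_k)\otimes\C$ is the orthogonal sum of eigenspaces $V_{f,\chi}$, indexed by the newforms $f$ of level $N$ and the characters $\chi$ of $G$. We identify each $\chi$ with a primitive Dirichlet character.

The following is \cite[Corollary 14.3]{Ka}, applied to the newform $f\otimes\chi$, together with the Galois equivariance of central values \cite{Sh}.

\begin{theorem}[Kato, Shimura]\label{thm:kato}
If $V_{f,\chi}\neq0$, then $L(f^\alpha\otimes\chi^\alpha,1)=0$ for every $\alpha\in\Gal(\Qb/\Q)$.
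\end{theorem}

\begin{proposition}\label{prop:small}
Suppose that $k$ is large in terms of $\ell$ and $M$, and that $\ell^k\geq s^{40}$. Then every non-CM point $P\in Y_0(N)(K_k)$ satisfies
\[ \|x_P-x_{\sigma P}\|^2\ll\ell^{-k/6}H(P). \]
\end{proposition}

\begin{proof}
\emph{Step 1: vanishing along cosets.}
Write $\Z_\ell^\times=\mu\times\Gamma$, where $\Gamma=1+2\ell\Z_\ell$ and $\mu$ has order $\kappa=\varphi(2\ell)$. For each $f$, the image in $\Z_\ell^\times$ of the absolute Galois group of $\Q(f)(\mu_{\kappa\varphi(M)})$ has index $O(s)$. So there is a power $t$ of $\ell$, with $\ell^2\leq t\ll s$, such that all these images contain $1+t\Z_\ell$. This is the only place where the Hecke fields enter.

Put $q_0=\ell^{k-1}/t$. Let $\Psi$ be the group of characters of $\Gamma/(1+q_0\Z_\ell)$, viewed as characters of $G$. Its annihilator $U\subset G$ consists of the classes congruent modulo $q_0$ to an element of $\mu$. Thus $|U|\ll t$, and the characters of $G$ fall into $O(t)$ cosets of $\Psi$.

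Suppose that $\chi(\sigma)\neq1$. Write $\chi=\chi_0\omega$, where $\omega$ is a character of $\Gamma$ and $\chi_0$ has order dividing $\kappa\varphi(M)$. Then $\omega$ has conductor $\ell^{k-1}$ or $\ell^k$, so $\Psi\subset\langle\omega^t\rangle$. All members of the coset $\mathcal X=\chi\Psi$ have the same conductor $q\asymp\ell^k$. By the choice of $t$, they are conjugate over each $\Q(f)$. Theorem~\ref{thm:kato} therefore gives
\begin{equation}\label{eq:vanish}
V_{f,\chi}\neq0\quad\Longrightarrow\quad L(f\otimes\eta,1)=0\ \text{ for all }\eta\in\mathcal X.
\end{equation}

\emph{Step 2: the averaged functional equation.}
Put $Y=Nq^{1/4}$ and $Z=q^{7/4}/4\pi^2$, so that $4\pi^2YZ=Nq^2$. Writing $\tau(\eta)$ for the Gauss sum, we have
\[ L(f\otimes\eta,1)=\sum_a\frac{c_f(a)\eta(a)}ae^{-a/Z}-w_f\,\eta(N)\frac{\tau(\eta)^2}q\sum_a\frac{c_f(a)\bar\eta(a)}ae^{-a/Y}. \]
We average this over $\eta\in\mathcal X$.

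In the first sum, the surviving $a$ lie in $\kappa$ classes modulo $q_0$ and satisfy $a^\kappa\equiv1\pmod{q_0}$. So either $a=1$ or $a\geq q_0^{1/\kappa}$. We have $c_f(a)\ll a^{11/20}$ and $q_0\gg q^{39/40}$. The terms with $a>1$ therefore contribute
\[ \ll q_0^{-9/(20\kappa)}+Z^{11/20}/q_0\ll q^{-1/(3\kappa)}+q^{-1/80}. \]
For $k$ large, independently of $N$, the average of the first sum is thus within $1/2$ of $1$.

The average of the second term is the $f$-eigenvalue of
\[ R_{\mathcal X}=\sum_a\gamma_a\frac{e^{-a/Y}}a\,wT_a,\qquad \gamma_a=-\frac1{q|\Psi|}\sum_{\eta\in\mathcal X}\eta(N)\bar\eta(a)\tau(\eta)^2. \]
Here $\tau(\eta)^2=\sum_c\eta(c)\Kl(c)$, where $c$ runs over the units modulo $q$ and $\Kl(c)=\sum_{xy\equiv c}e^{2\pi i(x+y)/q}$. Since $q$ is a power of $\ell$ times a divisor of $M$, Sali\'e's evaluation gives $\Kl(c)\ll\sqrt q$. Only $O(t)$ values of $c$ survive the average, so
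\[ \gamma_a\ll t\,q^{-1/2}. \]
By \eqref{eq:vanish}, on every nonzero $V_{f,\chi}$ with $\chi\in\mathcal X$, the operator $R_{\mathcal X}$ acts by a scalar of real part at most $-1/2$.

\emph{Step 3: the height.}
The vector $z=x_P-x_{\sigma P}$ has components only at characters with $\chi(\sigma)\neq1$. The projector onto the characters in $\mathcal X=\chi\Psi$ is
\[ e_{\mathcal X}=\frac1{|U|}\sum_{g\in U}\bar\chi(g)\,g. \]
Summing over the $O(t)$ cosets that are nontrivial on $\sigma$, we get
\[ \|z\|^2=\sum_{\mathcal X}\|e_{\mathcal X}z\|^2\leq2\sum_{\mathcal X}\bigl|\langle z,R_{\mathcal X}e_{\mathcal X}z\rangle\bigr|. \]
Both $z$ and $e_{\mathcal X}z$ are combinations of conjugates of $x_P$ whose coefficients have total absolute value at most $2$. All conjugates of $P$ have the same value of $H$. Proposition~\ref{prop:hecke}(2) now gives
\[ \|z\|^2\ll t\cdot tq^{-1/2}\cdot q^{1/4}\bigl(H(P)+\log q\bigr). \]
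Since $t\ll q^{1/40}$, this is $O(q^{-1/6}H(P))$.
\end{proof}

\section{Points in a high layer}\label{sec:layer}

\begin{proposition}\label{prop:layer}
There is an effective $C=C(\ell,M)$ with the following property. Let $N>C$ be prime, let $\ell^k>C\,s_\ell(N)^{40}$, and let $\sigma$ generate $\Gal(K_k/K_{k-2})$. Then every non-CM point $P\in Y_0(N)(K_k)$ is isogenous to $\sigma P$.
\end{proposition}

\begin{proof}
Suppose not, and put $H=H(P)$. The ring of integers of $K_k$ is generated by a root of unity, which $\sigma$ multiplies by an element of $\mu_{\ell^2}$. So $\sigma$ acts trivially modulo $1-\zeta_{\ell^2}$. It follows that $P$ and $\sigma P$ are congruent modulo $1-\zeta_{\ell^2}$ on the smooth model of $X$, at every place above $\ell$. Together with Proposition~\ref{prop:hecke}(1), this gives
\[ \frac{\log\ell}{\ell(\ell-1)}\leq i(P,\sigma P)\ll N^{-1/4}H. \]
In particular $\log N=o(H)$, where $o(\cdot)$ refers to $N\to\infty$ and is uniform in $k$ and $P$.

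The elliptic points are CM, so they are not isogenous to $P$. Proposition~\ref{prop:hecke}(1) gives $I(P,\mathcal E)\leq O(N^{-1/4}H)$. By Proposition~\ref{prop:lower}, we have $h(P)\leq6\|x_P\|^2+o(H)$. The definition of $H$ now gives $H\leq8\|x_P\|^2$ for large $N$. Hence
\[ \|x_P-x_{\sigma P}\|^2\geq2\|x_P\|^2-2b(P,\sigma P)\geq\tfrac14H-O(H/N)\geq\tfrac15H. \]
For $C$ large, this contradicts Proposition~\ref{prop:small}.
\end{proof}

\section{Isogeny graphs}\label{sec:graphs}

We recall the following from \cite{El}. Let $E/\Qb$ be non-CM. The isomorphism classes of curves isogenous to $E$ are the vertices of a restricted product of trees $\mathcal T_p$, one for each prime $p$. The edges of $\mathcal T_p$ correspond to $p$-isogenies. A Galois automorphism preserving the isogeny class acts on each tree. A point of $Y_0(n)$ in this class is an ordered pair of vertices joined by a cyclic $n$-isogeny. It is rational over a field $F$ exactly when both vertices are fixed by $\Gal(\Qb/F)$.

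If $j(E)\in F$, write $\mathcal T_p(F)$ for the fixed subtree. For a number field $F$, Serre's open image theorem \cite{Se} shows that all these subtrees are finite and that almost all are single vertices.

\begin{lemma}\label{lem:path}
If $j(E)\in F\subset K_\infty$ and $p\nmid2\ell M$, then every vertex of $\mathcal T_p(F)$ has at most two neighbours in $\mathcal T_p(F)$.
\end{lemma}

\begin{proof}
Otherwise some elliptic curve over $F$ has three rational subgroups of order $p$, so Galois acts on its $p$-torsion by scalars. The mod $p$ cyclotomic character then takes only square values. Hence $F$ contains the quadratic subfield of $\Q(\mu_p)$, which is impossible because $K_\infty$ is unramified at $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $C$ from Proposition~\ref{prop:layer}. Among the points of $Y_0(N)(K_\infty)$ in the given isogeny class, choose $P\in Y_0(N)(K_k)$ with $k$ minimal. Suppose that $\ell^k>C\,s_\ell(N)^{40}$.

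By Proposition~\ref{prop:layer}, $\sigma$ preserves the isogeny class, and so acts on each finite tree $\mathcal T_p(K_k)$. An automorphism of a finite tree preserves a vertex or an edge, so $\sigma^2$ fixes a vertex of each. By Lemma~\ref{lem:path}, $\mathcal T_N(K_k)$ is a path, so $\sigma^2$ fixes it pointwise. This path contains an edge, coming from $P$. We obtain a point of $Y_0(N)(K_k)$ that is isogenous to $P$ and fixed by $\sigma^2$. It is defined over $K_{k-1}$, contradicting the minimality of $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
A CM point of $Y_0(n)$ is defined over a ring class field. Such a field is generalised dihedral over $\Q$, so its abelian subfields are multiquadratic. All CM points over $K_\infty$ are therefore defined over $K_3$.

Now let $P\in Y_0(n)(K_\infty)$ be non-CM, where $X_0(n)$ has positive genus. We claim that its underlying curve is isogenous to some $E_0$ with $j(E_0)\in K_{k_0}$, where $k_0\geq3$ is independent of $n$ and $P$. If $n$ has a prime factor greater than $C$, this follows from Theorem~\ref{thm:main} and the hypothesis. Otherwise $n$ has a divisor $n'$ which is minimal of positive genus and has no prime factor greater than $C$. There are finitely many such $n'$; see \cite[\S2]{BNP}. For each of them $J_0(n')(K_\infty)$ is finitely generated \cite[Theorem 14.4]{Ka}, so all of $X_0(n')(K_\infty)$ is defined over one layer. This proves the claim.

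The group $\Gal(K_\infty/K_{k_0})\simeq\Z_\ell$ acts on each $\mathcal T_p(K_\infty)$ and fixes the vertex of $E_0$. It suffices to bound the sizes of its orbits uniformly, since then one open subgroup acts trivially on all these trees.

For $p\nmid2\ell M$, the orbits have size at most $2$ by Lemma~\ref{lem:path}. For each of the remaining primes, $X_0(p^6)$ has genus at least $2$. So $X_0(p^6)(K_\infty)$ is finite, by \cite[Theorem 14.4]{Ka} and Faltings's theorem. Outside a finite set of values of $j(E_0)$, the tree $\mathcal T_p(K_\infty)$ therefore lies within distance $5$ of $E_0$. For each value in the finite set, the tree is still finite. Indeed, by \cite{Se}, the $p$-adic image of $\Gal(\Qb/K_\infty)$ contains an open subgroup of $\mathrm{SL}_2(\Z_p)$. This proves the first assertion.

For the second, note that each $X_0(n)$ of genus zero is isomorphic to $\mathbb P^1$ over $\Q$. It therefore has points over $K_\infty$ whose $j$-invariants have arbitrarily large degree.
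\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bounded}]
For any subfield $L\subset K_\infty$, Theorem~\ref{thm:stable} gives $Y_0(n)(L)=Y_0(n)(L\cap K_{k_1})$ for all levels of positive genus.

In case (1), the number field $L\cap K_{k_1}$ is totally real. Under GRH it has finitely many isogeny primes \cite[Corollary 2]{LV}, and hence finitely many cyclic isogeny degrees; see \cite[\S3]{BNP}.

In case (2), the Bombieri--Lang conjecture bounds the cyclic isogeny degrees of non-CM curves over $K_{k_1}$, by \cite[Corollary 1.6]{Tu} and the discussion following it.
\end{proof}

\section{Further work}\label{sec:further}

The main problem left open is Question~\ref{q:hecke}. Much less would suffice if one grants the bound $N\ll d^4$ reported in \cite[\S1.4]{Tu}. Theorem~\ref{thm:main} would then give $N\ll s_\ell(N)^{160}$ for every large prime isogeny degree of a non-CM curve over $K_\infty$. An estimate $s_\ell(N)\ll N^{1/200}$ would therefore be enough.

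It would also be interesting to treat the normaliser of a non-split Cartan subgroup, and so Serre's uniformity question over $K_\infty$. The relation \eqref{eq:fricke} has an analogue in that setting. However, when $N+1$ is divisible by a high power of $\ell$, the local types at $N$ force many Hecke fields of level $N^2$ to contain high layers of $\Q_\infty$. Those primes would need a substitute for the averaging in Section~\ref{sec:average}.

\end{document}
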